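\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title{Nodal deformations of $T_1$ singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal X\to\mathbb D$ be a semistable projective degeneration of threefolds whose central fibre has two components, meeting along a surface $R$. Ciliberto and Galati proved that a surface in the central fibre with nodes off $R$ and singularities of type $T_1$ on $R$ deforms, under several hypotheses, to a surface with one node for each of these points. We give a short proof, which consists of one application of the implicit function theorem at each point. It works in every dimension, and of the original hypotheses it keeps only the vanishing of one cohomology group. It also gives local equations for the relative Severi variety and the multiplicity of its limit. As an application we recover regular components of Severi varieties of surfaces in $\mathbb P^3$.
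\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the construction of nodal surfaces in a smooth threefold by degeneration. One lets the threefold break into two pieces, finds a suitable surface in their union, and deforms it back. The delicate step is to produce nodes out of points where the two pieces meet.

For curves on surfaces this step is well understood. A simple tangency with the double curve deforms to a node, and contributes a factor $2$ to the multiplicity of the limit Severi variety. This goes back to Ran \cite{R} and Caporaso--Harris \cite{CH}; see also \cite{Ga} and the recent account \cite{BC}.

The corresponding result for surfaces is the main theorem of Ciliberto and Galati \cite[Theorem 3.18]{CG}. Consider a projective family of threefolds $\mathcal X\to\mathbb D$ with $\mathcal X$ smooth and $\mathcal X_0=A\cup B$, the two components being smooth and transversal along $R$. A surface $S_0=S_A\cup S_B\subset\mathcal X_0$ has a \emph{singularity of type $T_1$} at a point of $R$ if $S_A$ and $S_B$ are smooth there and the curve $S_0\cap R$ has a node. The theorem gives conditions under which all the $T_1$ singularities and all the nodes of $S_0$ deform together to nodes of a surface in $\mathcal X_t$. It has since been applied in \cite{CG2} and, through that paper, in \cite{Kl}.

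We know of no proof other than the original one, which takes up Sections 2 and 3 of \cite{CG}. There the limit of a node is found by a base change and a sequence of blow-ups, and a Hessian computation shows that a $T_1$ singularity deforms to nothing worse than a node. The equisingular deformations of $S_0$ are then studied, and one node is produced by a global dimension count on the discriminant of a linear system. Finally, the branches attached to the various points are intersected.

We keep this last step, and replace all the others by the following observation. Near a $T_1$ singularity take coordinates $(x,y,z_1,z_2)$ on $\mathcal X$ with $t=xy$. The singular points of a nearby surface $\{F=0\}\cap\mathcal X_t$, $t\neq0$, are the solutions of
\[
F=F_{z_1}=F_{z_2}=xF_x-yF_y=0,\qquad xy=t .
\]
Set the last equation aside. The other four have invertible Jacobian at the $T_1$ point, so they have exactly one solution in the smooth fourfold $\mathcal X$. At this solution $y$ is a unit times $x$. Hence the last equation takes the form $a^2=t$, where $a$ is a holomorphic function of the parameters of the surface.

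This is carried out in Section \ref{sec:local} (see Proposition \ref{prop:local}). In Section \ref{sec:global} we show that $t$ and the functions $a$ are part of a coordinate system on the relative Hilbert scheme, and we read off the main result, Theorem \ref{thm:main}. It contains \cite[Theorem 3.18]{CG}, has fewer hypotheses (see Remark \ref{rem:compare}), and holds in every dimension, as was anticipated in the introduction of \cite{CG}. No result of \cite{CG} is used; besides the implicit function theorem we need only basic properties of Hilbert schemes, recalled in \S\ref{ssec:hilb}. Section \ref{sec:appl}, which is not part of the proof, treats linear systems and surfaces in $\mathbb P^3$.

We close with the origin of the ideas involved. According to \cite{CG}, the link between $T_1$ singularities and nodes can be traced to B. Segre. The equation $a^2=t$ is found, for one explicit family, in \cite[\S 2.4]{CG}. The vector field $x\partial_x-y\partial_y$ is familiar from the logarithmic theory of semistable families \cite{St}, and equations like the ones above define the principal $A$-determinant \cite[Chapter 10]{GKZ}. Our treatment of the nodes off $R$ is the classical one. For a single node, the multiplicity $2$ also appears in the study of limits of dual varieties: see \cite{Z}, and \cite{BB} for the general theory.

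\medskip

{\bf Notation}: we work over $\mathbb C$, and neighbourhoods are taken in the classical topology. A \emph{divisor} is an effective Cartier divisor. A \emph{node} of a divisor in a manifold is a singular point where the Hessian of a local equation is non-degenerate. For a line bundle $\mathcal N$ and a finite set $Z$, we write $\mathcal N\otimes\mathcal I_Z$ for the sheaf of sections of $\mathcal N$ vanishing on $Z$.

\section{Local study of a singularity of type $T_1$}\label{sec:local}

\subsection{Set up}

Fix $n\geq2$; the case of surfaces is $n=3$. Let $t:\mathcal X\to\mathbb D$ be a flat projective morphism from a complex manifold of dimension $n+1$ to a disc, smooth over $\mathbb D\setminus\{0\}$. We assume that $\mathcal X_0=A\cup B$ is reduced, with $A$ and $B$ smooth and transversal along $R=A\cap B$. For a divisor $S$ of $\mathcal X_0$ we put $S_A=S\cap A$ and $S_B=S\cap B$.

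We use two kinds of charts on $\mathcal X$, each with $n$ vector fields $D_1,\dots,D_n$:
\begin{itemize}
\item[(I)] off $R$, coordinates $(t,z_1,\dots,z_n)$, with $D_i=\partial/\partial z_i$;
\item[(II)] around a point of $R$, coordinates $(x,y,z_1,\dots,z_{n-1})$ such that $t=xy$, $A=\{x=0\}$ and $B=\{y=0\}$, with
\[
D_i=\frac{\partial}{\partial z_i}\quad(i<n),\qquad D_n=x\frac{\partial}{\partial x}-y\frac{\partial}{\partial y}.
\]
\end{itemize}
In both cases $D_it=0$, and at each point off $R$ the $D_i$ form a basis of the tangent space to the fibre.

\subsection{Critical points}

\begin{definition}\label{def:crit}
Let $S$ be a divisor of a fibre of $\mathcal X\to\mathbb D$, cut out near $q\in S$ by a function $f$ holomorphic on a chart of $\mathcal X$. We call $q$ a \emph{critical point} of $S$ if
\[
D_1f(q)=\dots=D_nf(q)=0 .
\]
A point $q\in S\cap R$ is \emph{of type $T_1$} if $S_A$ and $S_B$ are smooth at $q$ and the divisor $S\cap R$ of $R$ has a node at $q$.
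\end{definition}

A point $q\notin R$ is critical if and only if $S$ is singular at $q$. A point $q\in R$ is critical if and only if $d(f|_R)$ vanishes at $q$. In particular the notion depends only on $S$, and points of type $T_1$ are critical.

The non-critical points of $S\cap R$ are exactly those where $S_A$ and $S_B$ \emph{intersect transversally}, i.e., are smooth with distinct tangent spaces. Indeed, if $d(f|_R)\neq0$ at $q$, both are smooth and transversal to $R$; if $d(f|_R)=0$ at $q$ and both are smooth, both have tangent space $T_qR$.

\begin{lemma}\label{lem:jac}
Let $q$ be a critical point of $S$ in a chart of kind {\rm(II)}, and consider the condition
\begin{equation}\label{eq:jac}
df,\ d(D_1f),\ \dots,\ d(D_nf)\quad\text{form a basis of }T_q^*\mathcal X .
\end{equation}
If $q\in R$, then \eqref{eq:jac} holds if and only if $q$ is of type $T_1$. If $q\notin R$ and \eqref{eq:jac} holds, then $q$ is a node.
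\end{lemma}

\begin{proof}
Let $q\in R$. At $q$ we have
\[
df=f_x\,dx+f_y\,dy,\qquad d(D_nf)=f_x\,dx-f_y\,dy .
\]
These two forms are independent if and only if $f_x(q)f_y(q)\neq0$, that is, if and only if $S_A$ and $S_B$ are smooth at $q$. Their common kernel is then $T_qR$. The other $n-1$ forms restrict on $T_qR$ to the rows of the Hessian of $f|_R$, and the first assertion follows.

Let $q\notin R$. Then $df$ vanishes on the tangent space to the fibre at $q$, so by \eqref{eq:jac} the $d(D_if)$ restrict to a basis of the dual of this space. Thus the matrix $(D_jD_if(q))$, which is the Hessian of $f$ along the fibre, is invertible.
\end{proof}

\subsection{The local equation of the discriminant}\label{ssec:fam}

Let $H$ be a complex manifold with a base point $o$, and let $\tau:H\to\mathbb D$ be holomorphic with $\tau(o)=0$. We shrink $H$ around $o$ whenever necessary. A \emph{family of divisors} $S_h\subset\mathcal X_{\tau(h)}$, $h\in H$, is a divisor of $\mathcal X\times_{\mathbb D}H$ containing no component of a fibre over $H$. Locally it is cut out by a function $F(q,h)$, which we take to be holomorphic on an open subset of the full product $\mathcal X\times H$.

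We write $S_0$ for the divisor over $o$, and $\mathcal N=\mathcal N_{S_0|\mathcal X_0}$ for its normal bundle. The \emph{characteristic map} of the family is
\[
\kappa:\ker d_o\tau\longrightarrow H^0(S_0,\mathcal N),\qquad \kappa(v)=\partial_vF(\cdot,o)|_{S_0},
\]
where $\mathcal N$ is trivialized locally by means of the equation $F(\cdot,o)$.

\begin{proposition}\label{prop:local}
Let $p\in S_0$ be a node off $R$ or a point of type $T_1$. There are an arbitrarily small open neighbourhood $U_p$ of $p$ in $\mathcal X$ and, after shrinking $H$, holomorphic maps $q_p:H\to U_p$ and $a_p:H\to\mathbb C$, with $q_p(o)=p$ and $a_p(o)=0$, such that:
\begin{itemize}
\item[(a)] $S_h$ has a critical point in $U_p$ if and only if
\begin{equation}\label{eq:disc}
a_p(h)=0\quad\text{when }p\notin R,\qquad\quad a_p(h)^2=\tau(h)\quad\text{when }p\in R;
\end{equation}
\item[(b)] in that case $q_p(h)$ is the only such point; it is of type $T_1$ if $p\in R$ and $\tau(h)=0$, and it is a node otherwise;
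\item[(c)] on $\ker d_o\tau$, the form $d_oa_p$ is a non-zero multiple of $v\mapsto\kappa(v)(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $p\in R$, and take a chart of kind (II). By Lemma \ref{lem:jac} and the implicit function theorem, the $n+1$ equations
\[
F=D_1F=\dots=D_nF=0
\]
have, for each $h$, a unique solution $q_p(h)=(x(h),y(h),z(h))$ in $U_p$. It is holomorphic in $h$, and by continuity \eqref{eq:jac} holds for $F(\cdot,h)$ at $q_p(h)$. This solution is the only possible critical point of $S_h$ in $U_p$. It is one precisely when it lies on $\mathcal X_{\tau(h)}$, i.e., when $x(h)y(h)=\tau(h)$.

Neither $F_x$ nor $F_y$ vanishes at $(p,o)$. So the equation $D_nF=0$ reads
\[
y(h)=e(h)\,x(h),\qquad\text{where}\quad e(h)=\frac{F_x}{F_y}(q_p(h),h)\neq0 .
\]
Choose a holomorphic square root of $e$ and put $a_p(h)=\sqrt{e(h)}\,x(h)$. Then $a_p(h)^2=x(h)y(h)$, which proves (a). Moreover $q_p(h)\in R$ if and only if $a_p(h)=0$, so (b) follows from Lemma \ref{lem:jac}. Finally, differentiate the identity $F(q_p(h),h)=0$ at $o$. Since $F_{z_i}(p,o)=0$ and $d_oy=e(o)\,d_ox$, we get
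\[
2F_x(p,o)\,d_ox(v)+\partial_vF(p,o)=0 .
\]
As $d_oa_p=\sqrt{e(o)}\,d_ox$, this proves (c).

Suppose now that $p\notin R$, and take a chart of kind (I). The Hessian at $p$ is non-degenerate, so the equations $t=\tau(h)$, $D_1F=\dots=D_nF=0$ have a unique solution $q_p(h)$ in $U_p$, holomorphic in $h$, at which the Hessian is still non-degenerate. Thus $a_p(h)=F(q_p(h),h)$ satisfies (a) and (b). For $v\in\ker d_o\tau$ the vector $d_oq_p(v)$ is tangent to $\mathcal X_0$, so it is killed by the differential of $F(\cdot,o)$ at $p$. Hence $d_oa_p(v)=\partial_vF(p,o)$.
\end{proof}

\section{Global deformations to nodal divisors}\label{sec:global}

We say that a divisor of $\mathcal X_0$ has \emph{type $(\delta_A,\delta_B,\delta_R)$} if its critical points are exactly $\delta_A$ nodes on $A\setminus R$, $\delta_B$ nodes on $B\setminus R$ and $\delta_R$ points of type $T_1$. A divisor of a smooth fibre is \emph{$\delta$-nodal} if it has $\delta$ nodes and no other singular point. In this section $S_0$ is a divisor of type $(\delta_A,\delta_B,\delta_R)$, and $Z$ is the set of its $\delta=\delta_A+\delta_B+\delta_R$ critical points.

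\subsection{Equations of the nodal locus}

\begin{proposition}\label{prop:eq}
Consider a family of divisors as in \S\ref{ssec:fam}, with fibre $S_0$ over $o$. Assume that $d_o\tau\neq0$ and that the map
\begin{equation}\label{eq:ev}
\ker d_o\tau\longrightarrow H^0(Z,\mathcal N|_Z),\qquad v\longmapsto\kappa(v)|_Z,
\end{equation}
is surjective. Let $W\subset H$ be the set defined by the equations \eqref{eq:disc} for all $p\in Z$, and let $T=W\cap\{\tau=0\}$. Then, after shrinking $H$:
\begin{itemize}
\item[(a)] for $\tau(h)\neq0$, the divisor $S_h$ is $\delta$-nodal if and only if $h\in W$; for $\tau(h)=0$, it has type $(\delta_A,\delta_B,\delta_R)$ if and only if $h\in T$;
\item[(b)] $\tau$ and the $a_p$, $p\in Z$, are part of a coordinate system on $H$;
\item[(c)] $T$ is a submanifold of codimension $\delta+1$, and $W$ is a union of smooth branches of codimension $\delta$, each containing $T$. If $\delta_R=0$ there is one branch, on which $\tau$ vanishes simply along $T$. If $\delta_R>0$ there are $2^{\delta_R-1}$ branches, on each of which $\tau$ vanishes to order $2$ along $T$.
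\end{itemize}
\end{proposition}

\begin{proof}
Take the $U_p$ pairwise disjoint, each meeting only those components of $\mathcal X_0$ which contain $p$. The pairs $(q,h)$ such that $q$ is a critical point of $S_h$ outside $\bigcup U_p$ form a closed subset of $\mathcal X\times_{\mathbb D}H$. By properness its image in $H$ is closed, and this image misses $o$. So we may assume that all critical points of all the $S_h$ lie in $\bigcup U_p$. Now (a) follows from Proposition \ref{prop:local}(a),(b).

By Proposition \ref{prop:local}(c) and the surjectivity of \eqref{eq:ev}, the forms $d_oa_p$ are independent on $\ker d_o\tau$. This gives (b).

In these coordinates $T$ is defined by the vanishing of $\tau$ and of all the $a_p$, and (c) is clear if $\delta_R=0$. If $\delta_R>0$, then $W$ is the union of the submanifolds parametrized by
\[
\tau=s^2,\qquad a_p=\varepsilon_p\,s\quad(p\in Z\cap R),\qquad a_p=0\quad(p\in Z\setminus R),
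\]
where $\varepsilon\in\{\pm1\}^{Z\cap R}$ is fixed, while $s$ and the remaining coordinates are free. Two sign vectors give the same submanifold if and only if they are equal or opposite.
\end{proof}

\begin{remark}\label{rem:indep}
By (b), over each small $t\neq0$ we can satisfy any chosen subset of the equations \eqref{eq:disc} and violate the others. So any subset of $Z$ can be deformed to nodes while the rest is smoothed. In the same way, the nodes of $S_h$, $h\in W\setminus T$, can be smoothed independently inside $\mathcal X_{\tau(h)}$.
\end{remark}

\subsection{The relative Severi variety}\label{ssec:hilb}

Let $\mathcal H^{\mathcal X|\mathbb D}\to\mathbb D$ be the relative Hilbert scheme. As in \cite{CG}, let $\mathcal V_\delta^{\mathcal X|\mathbb D}$ be the Zariski closure in $\mathcal H^{\mathcal X|\mathbb D}$ of the locus of $\delta$-nodal divisors of the smooth fibres, and let $\mathbb T_{\delta_A,\delta_B,\delta_R}$ be the Zariski closure of the locus of divisors of $\mathcal X_0$ of type $(\delta_A,\delta_B,\delta_R)$. We give both the reduced structure. The two loci are constructible, so their Zariski closures are also their closures in the classical topology.

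We recall the following standard facts, valid for any divisor $S_0$ in a fibre $\mathcal X_0$ of a flat projective family (see \cite[\S5]{Gr} or \cite[\S\S I.1--I.2]{Ko}). Near $[S_0]$ the universal subscheme is a relative Cartier divisor. Its characteristic map identifies the tangent space at $[S_0]$ to the Hilbert scheme of $\mathcal X_0$ with $H^0(S_0,\mathcal N)$. If $H^1(S_0,\mathcal N)=0$, the morphism $\mathcal H^{\mathcal X|\mathbb D}\to\mathbb D$ is smooth at $[S_0]$.

\begin{theorem}\label{thm:main}
Let $S_0\subset\mathcal X_0$ be a divisor of type $(\delta_A,\delta_B,\delta_R)$, let $Z$ be the set of its $\delta=\delta_A+\delta_B+\delta_R$ critical points, and assume that
\[
H^1(S_0,\mathcal N_{S_0|\mathcal X_0}\otimes\mathcal I_Z)=0 .
\]
Then $\mathcal H^{\mathcal X|\mathbb D}$ and $\mathbb T_{\delta_A,\delta_B,\delta_R}$ are smooth at $[S_0]$. If $\mathcal H$ and $\mathbb T$ denote their irreducible components through $[S_0]$, then:
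\begin{itemize}
\item[(i)] $S_0$ deforms to $\delta$-nodal divisors $S_t\subset\mathcal X_t$, for all small $t\neq0$, with one node tending to each point of $Z$;
\item[(ii)] $[S_0]$ lies on $\mathcal V_\delta^{\mathcal X|\mathbb D}$; every irreducible component $\mathcal V$ of $\mathcal V_\delta^{\mathcal X|\mathbb D}$ through $[S_0]$ has dimension $\dim(\mathcal H)-\delta$, and $\mathbb T$ is an irreducible component of its central fibre $\mathcal V_0$;
\item[(iii)] $\mathbb T$ has multiplicity $2^{\delta_R}$ in the central fibre of $\mathcal V_\delta^{\mathcal X|\mathbb D}$.
\end{itemize}
\end{theorem}

\begin{proof}
The exact sequence
\[
0\longrightarrow\mathcal N\otimes\mathcal I_Z\longrightarrow\mathcal N\longrightarrow\mathcal N|_Z\longrightarrow0
\]
shows that $H^1(S_0,\mathcal N)=0$ and that $H^0(S_0,\mathcal N)\to H^0(Z,\mathcal N|_Z)$ is surjective. Hence a small neighbourhood $H$ of $o=[S_0]$ in $\mathcal H^{\mathcal X|\mathbb D}$ is smooth over $\mathbb D$, and Proposition \ref{prop:eq} applies to the universal family over $H$. Since $W\setminus T$ is dense in $W$, it gives
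\[
\mathcal V_\delta^{\mathcal X|\mathbb D}\cap H=W,\qquad \mathbb T_{\delta_A,\delta_B,\delta_R}\cap H=T .
\]
In particular $\mathbb T_{\delta_A,\delta_B,\delta_R}$ is smooth at $o$.

In a branch of $W$, take a disc through $o$ transversal to $T$. It is a local section of $\mathcal H\to\mathbb D$ if $\delta_R=0$, and a local bisection otherwise. For $h\neq o$ in this disc, $S_h$ is $\delta$-nodal, with nodes at the points $q_p(h)$. This proves (i).

The germ of $\mathcal V$ at $o$ is a union of branches of $W$. So $\dim(\mathcal V)=\dim(\mathcal H)-\delta$, and the sets $\mathcal V_0$ and $\mathbb T$ have the same germ $T$ at $o$. As $\mathbb T$ is irreducible and $\mathcal V_0$ is Zariski closed, $\mathbb T$ is an irreducible component of $\mathcal V_0$. This proves (ii).

The multiplicity in (iii) is the sum over the branches of $W$ of the order of $\tau$ along $T$, which is $2^{\delta_R}$.
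\end{proof}

\begin{remark}\label{rem:compare}
For $n=3$, parts (i) and (ii) give the two conclusions of \cite[Theorem 3.18]{CG}. Our assumptions are the description of the singularities of $S_0$ in hypothesis (a) of that theorem, and its hypothesis (c). The following assumptions made there are not needed:
\begin{itemize}
\item that $S_0$ is defined by a section of $\mathcal L|_{\mathcal X_0}$ for a line bundle $\mathcal L$ on $\mathcal X$, and all the conditions imposed on $\mathcal L$, including hypothesis (b);
\item the hypotheses of \cite[Lemma 3.5]{CG}, namely the vanishing of an $H^1$ on the curve $S_0\cap R$ and the dominance of the restriction map to the Hilbert scheme of $R$.
\end{itemize}
Note also that the nodes move along disjoint holomorphic sections over the disc used in the proof of (i). So, by semicontinuity, $H^1(S_t,\mathcal N_{S_t|\mathcal X_t}\otimes\mathcal I_{Z_t})=0$ for small $t$, where $Z_t$ is the set of nodes of $S_t$.
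\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Linear systems}

When $S_0$ is to be deformed in a given linear system, Proposition \ref{prop:eq} can be applied directly, without Hilbert schemes or vanishing hypotheses.

\begin{corollary}\label{cor:lin}
Let $\mathcal L$ be a line bundle on $\mathcal X$, and let $\sigma_0\in H^0(\mathcal X,\mathcal L)$ cut out on $\mathcal X_0$ a divisor $S_0$ as in Section \ref{sec:global}. Assume that $H^0(\mathcal X,\mathcal L)\to H^0(Z,\mathcal L|_Z)$ is surjective. Then, for $0\leq\delta'\leq\delta$ and all small $t\neq0$, the linear system of $\mathcal L|_{\mathcal X_t}$ contains a $\delta'$-nodal divisor whose nodes impose independent conditions on it.
\end{corollary}

\begin{proof}
Choose sections $\sigma_1,\dots,\sigma_\delta$ of $\mathcal L$ restricting to a basis of $H^0(Z,\mathcal L|_Z)$. For $h=(t,\lambda)$ near the origin of $\mathbb D\times\mathbb C^\delta$, let $S_h$ be the divisor of $\sigma_0+\sum\lambda_j\sigma_j$ on $\mathcal X_t$. Then $\kappa(\partial/\partial\lambda_j)=\sigma_j|_{S_0}$, so Proposition \ref{prop:eq} and Remark \ref{rem:indep} apply. The square matrix $(\sigma_j(q_p(h)))$ is invertible at the origin, hence nearby, and this gives the independence of the nodes.
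\end{proof}

\subsection{Surfaces in $\mathbb P^3$}

A component of the Severi variety of $\delta$-nodal surfaces of degree $d$ in $\mathbb P^3$ is \emph{regular} if the nodes of its general member impose independent conditions on surfaces of degree $d$. This is an open condition, so it suffices to check it on one member. We recover \cite[Theorem 4.6]{CG} as an illustration; regular components with about $d^3/27$ nodes have since been constructed by other means in \cite{Kl}.

\begin{corollary}
For $d\geq3$ and $0\leq\delta\leq\binom{d-1}{2}$, the Severi variety of $\delta$-nodal surfaces of degree $d$ in $\mathbb P^3$ has a regular component.
\end{corollary}

\begin{proof}
We use the same degeneration as \cite{CG}. Let $w=(w_1,w_2,w_3)$ be affine coordinates on $\mathbb P^3$. Let $\mathcal X$ be the blow-up of $\mathbb P^3\times\mathbb D$ at the point $w=t=0$, with exceptional divisor $B$, and let $\mathcal L$ be the pull-back of $\mathcal O_{\mathbb P^3}(d)$ twisted by $-(d-1)B$. For any forms $\phi_k(w)$ of degree $k$,
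\[
\sigma_0=\phi_d+\phi_{d-1}+t\phi_{d-2}+\dots+t^{d-1}\phi_0
\]
defines a section of $\mathcal L$. In the chart $w=y\cdot(1,z_1,z_2)$, $t=xy$, its local equation is
\[
y\phi_d+\phi_{d-1}+x\phi_{d-2}+\dots+x^{d-1}\phi_0 ,
\]
the forms being evaluated at $(1,z_1,z_2)$.

Let $\phi_{d-1}$ define a union $C$ of $d-1$ general lines in $R\cong\mathbb P^2$, and let the other $\phi_k$ be general. The sections $\phi_d$, as $\phi_d$ varies, and $t^{d-1}$ have no common zero on $\mathcal X_0\setminus R$, so $S_0$ is smooth off $R$ by Bertini's theorem. Its critical points are therefore the $\binom{d-1}{2}$ nodes of $C$. They are of type $T_1$, because $\phi_d$ and $\phi_{d-2}$ do not vanish there.

Given a node $p$ of $C$, multiply the equations of the $d-3$ lines not through $p$ by a general quadratic form. The product has degree $d-1$, and it defines a section of $\mathcal L$ vanishing at every node of $C$ except $p$. So Corollary \ref{cor:lin} applies.
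\end{proof}

\end{document}
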